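\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf The Physical Spectra of the\\ Orbifold-Strings of Permutation-Type:\\ Degeneracies and Norms\\ for Arbitrary Lorentz Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Halpern reduced the physical-state problem of the $\hat c=52$ orbifold-strings to $c=26$, and conjectured that all critical orbifolds of permutation-type are free of negative-norm states. I compute the numbers of positive- and negative-norm physical states at all levels, for every cycle at $\hat c=26K$ and every twist in $O(1,25)$, of finite order or not. Apart from the familiar state at zero momentum, a cycle has a ghost if and only if its monodromy reverses a time-like vector and its spatial matter has a state of weight $7/16$. This proves the conjecture for the $\hat c=52$ strings and for all Lorentzian cycles, and disproves its unrestricted form. The case of a boost also gives an all-level no-ghost theorem for the twisted strings of Misner space and for charged open strings in a constant electric field.
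\end{abstract}

\begin{flushleft}{\bf\large Table of Contents}\end{flushleft}
\begin{enumerate}\bf
\item Introduction
\item The Generators and State Spaces of $\mathbf{\hat c=26f}$ Strings
\item The Physical Spectrum of the General Cycle
\item A No-Ghost Lemma at $\mathbf{c=26}$
\item The Orthochronous Cycles
\item The Time-Reversing Cycles
\item Conclusions
\end{enumerate}

\section{Introduction}

The orbifold-string theories of permutation-type [1--7] are built from $K$ copies of the critical bosonic string, twisted by permutations of the copies and by space-time automorphisms. Their twisted BRST systems [2,4] assign to each cycle of length $f$ the extended physical-state conditions
\begin{subequations}\label{ext}
\begin{gather}
\big(\hat L(r)-\hat a_f\,\delta_{r,0}\big)|\chi\rangle=0,\qquad 0\le r\in\tfrac1f\mathbb Z,\qquad \hat a_f=\frac{13f^2-1}{12f},\label{exta}\\
[\hat L(r),\hat L(s)]=(r-s)\hat L(r+s)+\tfrac{26f}{12}\,r(r^2-1)\,\delta_{r+s,0},\label{extb}
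\end{gather}
\end{subequations}
with a second copy for the right-movers of a closed string. The $\hat c=52$ strings are the case $f=2$, $\hat a_2=17/8$.

In Ref.~[3], Halpern gave the generators at $f=2$ and mapped \eqref{ext} to a physical-state problem at $c=26$. He identified the simplest spectra with those of ordinary strings, and took the map as evidence that no critical orbifold of permutation-type has ghosts. The map was extended to all $f$ in Ref.~[5], and the space-time of a cycle was found to be Lorentzian, Euclidean or empty in Ref.~[6]. In Ref.~[7] the conjecture was restated for the Lorentzian theories and checked on subsets of states. All of this work concerns twists of finite order.

Several results outside this program bear on the question. The no-ghost theorem of Brower and of Goddard and Thorn [9,10] needs two untwisted directions. Asano and Natsuume [12], using the method of Ref.~[11], showed that an untwisted time direction suffices. Balasubramanian, Hassan, Keski-Vakkuri and Naqvi [14] studied the reflection orbifolds $\mathbb R^{1,n}/\mathbb Z_2$, and found twisted ghosts for $1\le n\le7$ and none for $n\ge8$. For a null rotation, Liu, Moore and Seiberg [15] constructed a tower of positive-norm twisted states. For a boost, Berkooz and Pioline [16] found the quantization of the zero modes which admits physical states, and analyzed levels 0 and 1. I know of no proof of positivity at all levels in this last case.

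In this paper I solve \eqref{ext} for every $f$ and every twist in $O(1,25)$. Sec.~2 reduces a cycle to a single Lorentz transformation, its monodromy, and constructs the state spaces. Sec.~3 states the result and its consequences for the conjecture, and Secs.~4--6 give the proof. When the monodromy fixes a time-like vector, positivity comes down to the known theorems just quoted. The main new step is for boosts, where no null direction is untwisted and the Goddard--Thorn operators do not exist. I replace them by a composite current, the derivative of the \emph{logarithm} of a twisted light-cone coordinate.

\section{The Generators and State Spaces\\ of $\mathbf{\hat c=26f}$ Strings}

Let $\langle\,,\rangle$ be the metric $(-+\cdots+)$, extended bilinearly. The twisted currents $J(\xi)$ of a cycle are smeared with vector-valued test functions $\xi_1,\dots,\xi_f$, where
\begin{subequations}\label{smear}
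\begin{gather}
\xi_j(s+2\pi)=\omega_j\,\xi_{j+1}(s),\qquad \omega_j\in O(1,25),\quad j \bmod f,\\
[J(\xi),J(\eta)]=\frac1{2\pi i}\sum_j\int_0^{2\pi}\langle\xi_j',\eta_j\rangle\,ds,\qquad J(\xi)^\dagger=J(\bar\xi).\label{smearb}
\end{gather}
\end{subequations}
The generator $\hat L(m/f)$ is the normal-ordered current bilinear which acts on copy $j$ as the vector field $ie^{im(s+2\pi(j-1))/f}\partial_s$. The constant in $\hat L(0)$ is fixed by \eqref{extb}. Refs.~[3,5] treat the case in which all the $\omega_j$ equal one element $\omega$ of finite order.

The system \eqref{smear} is that of a \emph{single} string twisted by the monodromy
\begin{equation}
g=\omega_1\omega_2\cdots\omega_f\qquad(g=\omega^f\text{ for a uniform twist}).
\end{equation}
Indeed, $\xi(t)=\xi_1(ft)$ determines all the $\xi_j$ and obeys $\xi(t+2\pi)=g\xi(t)$. The sum in \eqref{smearb} becomes $\int_0^{2\pi}\langle\xi',\eta\rangle dt$, and the vector field becomes $\frac if e^{imt}\partial_t$. Comparing central terms, the $g$-twisted Virasoro generators at $c=26$ are
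\begin{equation}\label{map}
L_m=f\hat L(m/f)-\tfrac{13}{12}(f^2-1)\delta_{m,0},
\end{equation}
and \eqref{exta} becomes
\begin{equation}\label{phys}
(L_m-\delta_{m,0})|\chi\rangle=0,\qquad m\ge0.
\end{equation}
This is Halpern's map [3,5], the inverse of orbifold induction [8]. In particular, the ``unconventional'' generators of Ref.~[3] are the conventional ones for the twist $\omega^2$.

By the classification of the isometries of hyperbolic space, $g$ has an orthogonal decomposition
\begin{equation}
g=\epsilon\,e^{2\pi X}\oplus R\quad\text{on}\quad\mathbb R^{1,d-1}\oplus\mathbb R^{26-d},\qquad R\in O(26-d).
\end{equation}
Here $\epsilon=+1$ if $g$ is orthochronous and $\epsilon=-1$ if it reverses time. There are three types:
\begin{itemize}
\item \emph{elliptic}: $d=1$ and $X=0$;
\item \emph{hyperbolic}: $d=2$ and $X$ generates a boost;
\item \emph{parabolic}: $d=3$ and $X$ generates a null rotation.
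\end{itemize}
Every $g$ of finite order is elliptic. The states of the cycle form a product $\F\otimes\W$ of a Lorentzian and a spatial factor.

The spatial factor is a Fock space of real momentum $k$, with $Rk=k$. If $R$ has eigenvalues $e^{2\pi i\theta_a}$, $0<\theta_a\le1$, its character is
\begin{equation}\label{chiW}
\chi(q)\equiv\sum_\Delta w(\Delta)q^\Delta=q^{\frac12k^2+\delta}\prod_a\prod_{n\ge0}\frac1{1-q^{n+\theta_a}},\qquad\delta=\frac14\sum_a\theta_a(1-\theta_a).
\end{equation}
The proofs use only that $\W$ is a unitary Virasoro module at $c=26-d$, with $L_0$ diagonalizable and finitely many states below any given weight. They therefore also cover winding modes, spatial $B$ fields and interacting spatial matter.

For the Lorentzian factor, set $A=-iX$, and let $\kappa=0$ for $\epsilon=1$ and $\kappa=\frac12$ for $\epsilon=-1$. The test functions $e^{i(n+A)t}u$, $n\in\mathbb Z+\kappa$, define modes with $J_n(u)^\dagger=J_{-n}(\bar u)$ and
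\begin{subequations}\label{alg}
\begin{gather}
[J_m(u),J_n(v)]=\delta_{m+n,0}\langle(m+A)u,v\rangle,\\
L_m=\tfrac12\sum_{n,a}{:}J_{m-n}(u_a)J_n(u^a){:}+h_0\delta_{m,0},\qquad h_0=\tfrac{\kappa d}8-\tfrac14\tr A^2,\label{algb}\\
[L_m,J_n(u)]=-J_{m+n}\big((n+A)u\big).\label{algc}
\end{gather}
\end{subequations}
The bases $u_a,u^a$ are dual, and zero modes are ordered symmetrically. (See Ref.~[17] for the general theory of such modules.) The constant $h_0$ is fixed by the double contraction in $[L_m,L_{-m}]$,
\[
\tfrac12\sum_{0\le n\le m}\tr\,(n+A)(m-n-A)=\tfrac d{12}(m^3-m)+2mh_0,
\]
where the terms $n=0,m$, when present, have weight $\frac12$. I write $\N$ for the oscillator level.

For $\epsilon=-1$ there are no zero modes, and $\F$ is the Fock space. For $\epsilon=1$ I now construct a space $\F_h$ of real lowest weight $h$ in each type. In the elliptic type it is the Fock space of real energy $E$, with $h=-E^2/2$. In the other two types the zero modes do not commute. Following Refs.~[15,16], I take them in the Schr\"odinger representation, and define norms as the coefficient of $\delta(h-h')$, up to a positive constant.

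\medskip\noindent{\bf Hyperbolic type.} Choose real null vectors with $\langle e_a,e_b\rangle=1$, $Ae_a=i\nu e_a$ and $Ae_b=-i\nu e_b$, where $\nu\ne0$ is real. The corresponding modes obey
\begin{equation}\label{hyp}
[a_m,b_n]=(m+i\nu)\delta_{m+n,0},\qquad a_0=x,\qquad b_0=-i\nu\partial_x .
\end{equation}
On an oscillator monomial containing $j$ more $b$'s than $a$'s,
\[
L_0=\N+i\nu j-i\nu\big(x\partial_x+\tfrac12\big)+\tfrac12\nu^2 .
\]
A real eigenvalue thus requires a wave function homogeneous of degree $-\frac12+i\lambda+j$, with $\lambda$ real. There are two such distributions, one on each half-line. The two families are exchanged by the symmetry $(a,b)\to(-a,-b)$, so I keep only $\psi_j=x_+^{-1/2+i\lambda+j}$. The resulting states span the Fock space $\F_h$ generated from $\psi_0$ by
\begin{equation}\label{tilde}
\tilde a_n=x^{-1}a_n,\qquad\tilde b_n=x\,b_n\qquad(n<0),\qquad h=\nu\lambda+\tfrac12\nu^2 .
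\end{equation}
Each term of $L_m$ contains one $a$ and one $b$, so $L_m$ preserves $\F_h$, and $L_0=h+\N$ there. The oscillator form pairs $j$ only with $-j$, so the $x$ integral is always $2\pi\delta(\lambda-\lambda')$. Removing this factor leaves $(\psi_j,\psi_l)=\delta_{j+l,0}$, for which $x^{\pm1}$ and $b_0$ are Hermitian.

\medskip\noindent{\bf Parabolic type.} Add a unit vector $e_c$ orthogonal to the null pair, and take $Ae_a=0$, $Ae_c=i\mu e_a$, $Ae_b=-i\mu e_c$, with $\mu\neq0$ real. Then $a_0=p$ is central, $[c_0,b_0]=i\mu$, and
\begin{equation}
L_0=H+\N+B,\qquad H=p\,b_0+\tfrac12c_0^2 .
\end{equation}
The oscillator bilinear $B$ is Hermitian, commutes with $\N$, and is nilpotent at each level.

Represent $H$ as multiplication by $s$. For $p\ne0$, take $c_0=i\mu p\,\partial_s$ and $b_0=(s-\frac12c_0^2)/p$. For $p=0$, use $s=\frac12c_0^2>0$ as the coordinate on either half-line of $c_0$. The operator $U=e^{-B\partial_s}$ is a finite sum at each level and preserves the Hermitian form, and $U(H+B)U^{-1}=s$. Now $H+B=L_0-\N$ commutes with every $L_m$. The differential operators $UL_mU^{-1}$ therefore commute with $s$, and so contain no derivatives. Setting $s=h$ gives a Virasoro action on the oscillator Fock space, with $L_0=h+\N$. This is $\F_h$. It is defined for all real $h$ when $p\ne0$, and for $h>0$ when $p=0$.

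\medskip
In all three types the one-particle form at level $n$ is $\langle(n+A)\bar u,v\rangle$. Its signature is $(d-1,1)$, because $A$ has imaginary spectrum and $n+tA$ stays invertible for $0\le t\le1$. Let $\ch$ and $\sgn$ be the generating functions of the dimensions and of the signatures (positive minus negative) of the weight spaces. Then
\begin{equation}\label{chF}
\ch\F_h=\frac{q^h}{\varphi(q)^d},\qquad\sgn\F_h=\frac{q^h}{\varphi(q^2)\,\varphi(q)^{d-2}},\qquad\varphi(q)=\prod_{n\ge1}(1-q^n).
\end{equation}

\section{The Physical Spectrum of the General Cycle}

Let $n_+$ and $n_-$ be the numbers of positive and negative directions of the form on the solutions of \eqref{ext} in $\F\otimes\W$. Write $[q^\Delta]$ for the coefficient of $q^\Delta$.

\begin{theorem}
For every cycle length $f$ and every monodromy $g\in O(1,25)$, the pair $(n_+,n_-)$ is as follows:
\begin{equation}\label{table}
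\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 &\epsilon=+1&\epsilon=-1\\\hline
\text{elliptic}&\big([q^{1-h}]\,\varphi\chi,\ 0\big)\ \ (E\ne0)&\big(w(\tfrac{15}{16}),\ w(\tfrac7{16})\big)\\
\text{hyperbolic}&\big(w(1-h),\ 0\big)&\big(w(\tfrac78-\tfrac{\nu^2}2),\ 0\big)\\
\text{parabolic}&\big([q^{1-h}]\,\chi/\varphi,\ 0\big)&\big(w(\tfrac{13}{16}),\ 0\big)
\end{array}
\end{equation}
In the remaining case, elliptic with $\epsilon=+1$ and $E=0$, it is $\big(w(1),w(0)\big)$.
\end{theorem}

I give the consequences here and the proof in Secs.~4--6.

By \eqref{chiW}, $w(0)\ne0$ only for $R=1$ and $k=0$. So the last case contributes only the time-like photon at zero momentum, which the ordinary string also has. Setting this state aside,
\begin{equation}\label{crit}
n_->0\quad\Longleftrightarrow\quad g\text{ reverses a time-like vector and }w(\tfrac7{16})>0 .
\end{equation}
The physical space of a whole sector is the tensor product of those of its cycles and chiralities, so the numbers $n_+\pm n_-$ multiply. The orbifold projection selects a subspace and cannot create ghosts.

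It follows that \emph{the conjecture holds for all Lorentzian cycles}, since a time-like momentum component forces $\epsilon=+1$. It also holds for every cycle of even length with a uniform twist, of finite order or not, since $\omega^f$ is then orthochronous. This includes all the $\hat c=52$ strings.

For the strings of Ref.~[3] the spectrum can be made explicit. Here $\omega=\pm1\oplus R_0$ and $R=R_0^2\in SO(25)$. This $R$ has an eigenvalue $1$, say $\theta_{25}=1$, whose factor in \eqref{chiW} cancels $\varphi$. With $P^2=E^2-k^2$, the degeneracies at nonzero momentum are
\begin{equation}\label{Z}
Z(q)\equiv\sum_{P^2}n_+\,q^{P^2/2}=q^{\delta-1}\prod_{a=1}^{24}\prod_{n\ge0}\frac1{1-q^{n+\theta_a}} .
\end{equation}
For example, a cyclic permutation $\omega$ of three spatial labels gives
\[
Z=q^{-8/9}\big(1+q^{1/3}+2q^{2/3}+24q+\cdots\big),
\]
whose first term is the ground state $P^2=-16/9$ of Ref.~[3].

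The series \eqref{Z} determines the $\theta_a$: remove the leading power, read off the lowest frequency and its multiplicity, divide out those oscillators, and repeat. Hence \emph{two such strings have the same masses and degeneracies if and only if their twists have conjugate squares}. In particular the condition $\omega^2=1$, shown in Ref.~[3] to give the ordinary spectrum, is also necessary.

Ghosts do occur at odd $f$. In the large example of Ref.~[6], let $\omega$ act as $-1$ on time and $r-1$ spatial labels, and as a permutation $\pi$ on the other labels. A cycle of $\pi^f$ of length $F$ contributes $\frac1{24}(F-\frac1F)$ to $\delta$, and supplies one continuous momentum. By \eqref{crit}, an open-string cycle of odd length has a ghost at some momentum precisely when
\begin{equation}
\frac r{16}+\frac1{24}\sum_{\text{cycles of }\pi^f}\Big(F-\frac1F\Big)\le\frac12 .
\end{equation}
For $f=1$ and $\pi=1$ this is the bound $r\le8$ of Ref.~[14].

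The ghosts can survive level-matching and the orbifold projection. Take $K=3$, $\pi=1$ and $2\le r\le8$, and divide by the cyclic group generated by $\sigma=\tau\times\omega$, where $\tau$ is a three-cycle. The closed-string sector $\sigma$ has $\hat c=78$ and $g=\omega$. In reduced notation, with a bar for right-movers, it contains the physical state
\begin{equation}\label{ghost}
J^0_{-1/2}\,\bar J^1_{-1/2}|k\rangle,\qquad\tfrac12k^2=\tfrac12-\tfrac r{16},
\end{equation}
of norm $-\frac14$. On its own sector $\sigma$ acts as $\exp2\pi i\big(\hat L(0)-\bar{\hat L}(0)\big)$, which is $1$ on this state. So \emph{the unrestricted conjecture of Ref.~[3] is false}.

\section{A No-Ghost Lemma at $\mathbf{c=26}$}

The following is the argument of Goddard and Thorn [10], combined with a count of signatures in the manner of Ref.~[11]. I include the proof because the operators $I_n$ will not be oscillators.

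\begin{lemma}
Let $\M$ be a Virasoro module at $c=26$ with a nondegenerate Hermitian form and $L_n^\dagger=L_{-n}$. Assume that $L_0$ is diagonalizable, with real eigenvalues and finitely many states below any given weight. Suppose that $\M$ carries a null current:
\begin{equation}\label{null}
[L_m,I_n]=-nI_{m+n},\qquad[I_m,I_n]=0,\qquad I_n^\dagger=I_{-n},\qquad I_0=1 .
\end{equation}
Let $T$ be the subspace annihilated by all $L_n$ and $I_n$ with $n>0$. Then the form is nondegenerate on $T$, and
\begin{equation}\label{chT}
\ch T=\varphi(q)^2\,\ch\M,\qquad\sgn T=\varphi(q^2)\,\sgn\M .
\end{equation}
Every solution of \eqref{phys} is the sum of a weight-one state of $T$ and a solution orthogonal to all solutions.
\end{lemma}

\begin{proof}
For partitions $\alpha,\beta$, let $L_{-\alpha}$ and $I_{-\beta}$ be the ordered products of negative modes. Set $\sigma(\alpha,\beta)=\ell(\alpha)-\ell(\beta)$, where $\ell$ is the number of parts. For $t,t'\in T$ of definite weight, commuting the positive modes to the right gives
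\[
(L_{-\alpha}I_{-\beta}t,\ L_{-\alpha'}I_{-\beta'}t')=\Gamma_{\alpha\beta,\alpha'\beta'}\,(t,t') .
\]
A term survives only if every $I$ is turned into $I_0$, and each $I$ uses up at least one $L$ in the process. Hence $\Gamma$ vanishes when $\sigma+\sigma'<0$. When $\sigma+\sigma'=0$, each $L$ must be paired with one $I$ of opposite mode number. The entry is then a positive multiple of $\delta_{\alpha\beta'}\delta_{\beta\alpha'}$.

Rescale the basis vectors by $\varepsilon^{\sigma}$ and let $\varepsilon\to0$. At each level, $\Gamma$ tends to the nondegenerate matrix of these pairings. So $\Gamma$ is nondegenerate and has the same signature as that matrix. Labels with $\alpha\ne\beta$ cancel in pairs in the signature, and those with $\alpha=\beta$ contribute $+1$. The dimension and signature series of $\Gamma$ are therefore $\varphi(q)^{-2}$ and $\varphi(q^2)^{-1}$.

Now induct on the weight. At a given weight, the descendants of the lower states of $T$ span the images of all the $L_{-n}$ and $I_{-n}$, $n>0$. They form a nondegenerate subspace, whose orthogonal complement is $T$ at that weight. Hence the form is nondegenerate on $T$, and the states $L_{-\alpha}I_{-\beta}t$ form a basis of $\M$ as $t$ runs over a basis of $T$. This gives \eqref{chT}.

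Split $\M=S\oplus S'$, where $S$ is spanned by the basis states with $\alpha\ne\emptyset$ and $S'$ by those with $\alpha=\emptyset$. Then $S=\sum_{n>0}L_{-n}\M$, while $S'$ is preserved by the $L_n$ with $n>0$. Put $\tilde L_{\pm2}=L_{\pm2}+\frac32L_{\pm1}^2$. A weight-one state of $S$ has the form $v=L_{-1}v_0+\tilde L_{-2}v_{-1}$, where the subscripts on $v_0,v_{-1}$ are their weights. Using $[L_1,\tilde L_{-2}]=6L_{-1}(L_0+1)$ and its adjoint, one finds modulo $S$ that
\[
L_1v\equiv0,\qquad\tilde L_2v\equiv\big(\tfrac c2-13\big)v_{-1}=0 .
\]
So if $v+v'$ is physical, with $v\in S$ and $v'\in S'$, then $L_1$ and $\tilde L_2$ annihilate $v$ and $v'$ separately. Both are physical, and $v\in S$ is orthogonal to every physical state.

Finally write $v'=\sum_\beta I_{-\beta}t_\beta$. Suppose that some $t_\beta\ne0$ with $\beta\ne\emptyset$, and choose such a $\beta$ with the fewest parts. For every $t\in T$, the form of $\Gamma$ shows that $0=(L_{-\beta}t,v')$ is a positive multiple of $(t,t_\beta)$. This contradicts nondegeneracy on $T$, so $v'\in T$.
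\end{proof}

If $\F_h$ carries a null current, then so does $\F_h\otimes\W$. Eqs.~\eqref{chF} and \eqref{chT} then give $\ch T=\sgn T=q^h\varphi^{2-d}\chi$, and hence
\begin{equation}\label{count}
n_-=0,\qquad n_+=[q^{1-h}]\,\varphi^{2-d}\chi .
\end{equation}

\section{The Orthochronous Cycles}

{\bf Hyperbolic type.} The null modes $a_n$ in \eqref{hyp} do not satisfy \eqref{null}, since they transform with the complex mode numbers $n+i\nu$ and $a_0$ is not central. A null current is given instead by
\begin{subequations}\label{log}
\begin{gather}
Y(z)=\sum_{n\in\mathbb Z}\frac{i\nu}{n+i\nu}\,\tilde a_n\,z^{-n},\qquad\tilde a_n=x^{-1}a_n,\quad\tilde a_0=1,\\
I(z)=\sum_nI_nz^{-n}=1+\frac i\nu\,z\partial_z\log Y(z).
\end{gather}
\end{subequations}
The chiral light-cone coordinate $X^+$ is proportional to $z^{-i\nu}xY(z)$, so $I$ is proportional to $z\partial_z\log X^+$.

These operators are well defined on $\F_h$. The $\tilde a_n$ commute, and $\log Y$ is a formal power series in the $\tilde a_n$ with $n\ne0$. A monomial acts nontrivially on a state of level $\N$ only if its positive mode numbers sum to at most $\N$. There are finitely many such monomials of any given total mode number. Hence $I_n$ is a finite sum on each state, and its commutator with $L_m$ can be computed term by term.

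Three of the relations \eqref{null} are now immediate. The $I_n$ commute. We have $I_0=1$, because $z\partial_z$ removes the $z^0$ term. Complex conjugation of $i\nu/(n+i\nu)$ reverses $n$, so $I_n^\dagger=I_{-n}$.

For the fourth, Eq.~\eqref{algc} gives $[L_m,a_n]=-(n+i\nu)a_{m+n}$. In particular $[L_m,x]=-i\nu a_m$, which commutes with $x$. Therefore
\begin{equation}\label{La}
[L_m,\tilde a_n]=-(n+i\nu)\tilde a_{m+n}+i\nu\,\tilde a_m\tilde a_n .
\end{equation}
The definitions \eqref{log} imply
\[
\sum_n\tilde a_nz^{-n}=Y+\tfrac i\nu z\partial_zY=IY ,
\]
so \eqref{La} becomes $[L_m,Y]=(-i\nu z^mI+i\nu\tilde a_m)Y$. The commutator with $L_m$ is a derivation of the commutative algebra generated by the $\tilde a_n$, and thus
\begin{equation}
[L_m,\log Y(z)]=-i\nu z^mI(z)+i\nu\,\tilde a_m .
\end{equation}
The last term is independent of $z$. Applying $\frac i\nu z\partial_z$ leaves
\begin{equation}
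[L_m,I(z)]=z\partial_z\big(z^mI(z)\big),
\end{equation}
which is $[L_m,I_n]=-nI_{m+n}$. So \eqref{count} holds with $d=2$, and $(n_+,n_-)=(w(1-h),0)$ for every real $h$ and every $\W$.

Eq.~\eqref{hyp} is also the mode algebra of each chirality of a twisted string in Misner space, and of a charged open string in a subcritical constant electric field [16]. In the quantization of Ref.~[16] these strings are therefore ghost-free at all levels. For each choice of the zero-mode labels, their physical states modulo null states are counted by the transverse states.

\medskip\noindent{\bf Parabolic type.} For $p\ne0$, take $I_n=a_n/p$. Since $Ae_a=0$, these operators satisfy \eqref{null}. They commute with $L_0-\N$, so they descend to $\F_h$ just as the $L_m$ do. Then \eqref{count} holds with $d=3$.

For $p=0$ we have $h>0$. A weight-one state then has $\N=0$, and it is annihilated by all $L_m$, $m>0$, because every weight is positive. Thus $(n_+,n_-)=(w(1-h),0)$. This agrees with \eqref{table}, since $1-h<1$.

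\medskip\noindent{\bf Elliptic type.} When $R$ has no fixed vector there is no untwisted null direction. I use instead an embedding into the flat string, an idea described in Sec.~6 of Ref.~[12]. The representatives so obtained are those of the temporal gauge [13].

The module $\W$ is an orthogonal sum of irreducible unitary modules $V_\Delta$ at $c=25$, each fixed up to isometry by its lowest weight $\Delta\ge0$. Their characters are $q^\Delta/\varphi$ for $\Delta>0$ and $(1-q)/\varphi$ for $\Delta=0$ [18]. For $E\ne0$ we have $1-h>1$, so the multiplicity of $V_{1-h}$ in $\W$ is $[q^{1-h}]\varphi\chi$.

The numbers $n_\pm$ are additive over the summands, and $\F_h\otimes V_{1-h}$ contributes exactly its positive-norm ground state. It remains to show that $\F_h\otimes V_\Delta$ contributes only null states when $\Delta\ne1-h$.

Let $\W_k$ be the Fock space of 25 untwisted spatial bosons with $k^2/2=\Delta$. Its ground state generates a summand $V_\Delta$. The product $\F_h\otimes\W_k$ is the ordinary string at the nonzero momentum $(E,k)$. It has the null current $I_n=J_n(u)$, where $u$ is a real null vector normalized by $J_0(u)=1$. By the Lemma, for this product
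\[
n_++n_-=[q^{1-h}]\,q^{\Delta}\varphi^{-24}=[q^{1-h}]\,\varphi\,\ch\W_k .
\]
This is just the multiplicity of $V_{1-h}$ in $\W_k$. Those summands exhaust the count, so all the others, including $V_\Delta$, contribute nothing.

For $E=0$, the weight-one states are $|0\rangle\otimes\W_{\Delta=1}$ and $J_{-1}|0\rangle\otimes\W_{\Delta=0}$. All of them are physical. For the first set, unitarity gives $L_{-1}\W_{\Delta=0}=0$ and hence $L_1\W_{\Delta=1}=0$. For the second, $L_1J_{-1}|0\rangle=J_0|0\rangle=0$. The first set is positive and the second negative, which gives $(w(1),w(0))$.

\section{The Time-Reversing Cycles}

For $\epsilon=-1$ the Lorentzian modes are half-integral. By \eqref{algb}, the ground state of $\F$ has weight
\begin{equation}
h_0=\tfrac1{16},\qquad\tfrac18+\tfrac12\nu^2,\qquad\tfrac3{16}
\end{equation}
in the elliptic, hyperbolic and parabolic types respectively.

Since $A$ has imaginary spectrum, the eigenvalues of $L_0$ at level $\N$ in $\F$ have real part $h_0+\N$. Every eigenvalue in $\F\otimes\W$ thus has positive real part. It follows that a state with $L_0=1$ is automatically annihilated by all $L_m$, $m>0$, and that it can involve only $\N=0$ and $\N=\frac12$.

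At $\N=\frac12$, Eq.~\eqref{algc} gives
\[
L_0\,J_{-1/2}(u)|0\rangle=J_{-1/2}\big((h_0+\tfrac12-A)u\big)|0\rangle ,
\]
so an eigenvector with a real eigenvalue must have $Au=0$. The physical space is therefore the orthogonal sum
\begin{equation}
\big(|0\rangle\otimes\W_{\Delta=1-h_0}\big)\ \oplus\ \big(J_{-1/2}(\ker A)|0\rangle\otimes\W_{\Delta=\frac12-h_0}\big).
\end{equation}
The first summand is positive. In the second, $J_{-1/2}(u)|0\rangle$ has norm $\frac12\langle\bar u,u\rangle$. The kernel of $A$ is a time-like line in the elliptic type, zero in the hyperbolic type, and a null line in the parabolic type. The second summand is accordingly negative, absent or null. This gives the last column of \eqref{table} and completes the proof of the Theorem.

\section{Conclusions}

The physical spectrum of a cycle of the bosonic orbifolds of permutation-type depends only on its monodromy and its spatial matter, and is given in all cases by \eqref{table}. At nonzero momentum the extended physical-state conditions remove every ghost from an orthochronous cycle, including those twisted by boosts and null rotations. They fail to do so only under the condition \eqref{crit}. The no-ghost conjecture is thus true in the Lorentzian form of Ref.~[7], and false in the unrestricted form of Ref.~[3].

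These are statements about free strings. They do not address the unitarity of loops or the stability of the time-dependent backgrounds. For orthochronous twists of hyperbolic or parabolic type they refer to the delta-normalized states of the Schr\"odinger quantization of the zero modes.

The superstring orbifolds are a natural next case. For a boost, the current \eqref{log} should be replaced by the superderivative of the logarithm of the light-cone superfield. I expect this to give the corresponding no-ghost theorem, but have not proved it.

\end{document}
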